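\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{invariant}{Invariant}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{Dynamic Graph Coloring in Polylogarithmic Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a proper vertex coloring can be maintained under edge insertions and deletions. Solomon and Wein (ESA'18) showed that few \emph{recolorings} per update suffice for any graph, but on dense graphs their algorithm needs polynomial \emph{time} to find them. Fast algorithms are known when the number of colors is about the maximum degree $\Delta$ or the arboricity $\alpha$. Unless these parameters are small, all such algorithms are randomized or amortized. We obtain results in both settings.
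\begin{itemize}
\item For general graphs, we give a reduction from dynamic to static coloring with polylogarithmic update time. For fixed $k$ and $\epsilon>0$, it colors $k$-colorable graphs with $\tO(\alpha^{1-2/k+\epsilon})$ colors in polylogarithmic worst-case time against an adaptive adversary. Against an oblivious adversary we get $\tO(n^{1-3/(k+1)+\epsilon})$ colors, so $\tO(n^{1/4+\epsilon})$ for $k=3$, in polylogarithmic expected amortized time. Up to $\epsilon$, these are the exponents of the static algorithm of Karger, Motwani and Sudan.
\item For uniformly sparse graphs, we remove randomization and amortization together. For all $\Delta$ and $\alpha$, we maintain an $O(\Delta\log n)$-coloring and an $O(\alpha\log^2 n)$-coloring \emph{deterministically} in polylogarithmic \emph{worst-case} time. If colors are reported on request, $O(\Delta)$ colors suffice. The main new tool is a local search that shifts the labels of a whole set at once, and whose cost is bounded by the size of the violation it repairs.
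\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background}
A \emph{$C$-coloring} of a graph gives each vertex one of $C$ colors so that adjacent vertices get different colors. A \emph{dynamic graph} has a fixed set $V$ of $n$ vertices, starts with no edges, and changes by one edge insertion or deletion per update. A dynamic coloring algorithm stores the color of every vertex, and the coloring must be proper after each update.

A graph has \emph{arboricity} at most $\alpha$ if its edges can be partitioned into $\alpha$ forests. In that case every vertex set $U$ spans at most $\alpha|U|$ edges. A bound on the degree, arboricity or chromatic number of a dynamic graph is assumed to hold at all times and to be known to the algorithm.

An \emph{oblivious} adversary fixes the updates in advance. An \emph{adaptive} adversary chooses each update after seeing the execution so far, including its random bits. The strongest kind of guarantee is a deterministic bound on the time of every single update.

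\subsubsection{Dynamic graph coloring}
For general $k$-colorable graphs, Barba et al.~\cite{Barba} introduced the trade-off between colors and recolorings. Solomon and Wein~\cite{SW} showed that $k\polylog n$ colors can be maintained with $O(1)$ recolorings per update. Both papers repeatedly run a static algorithm on induced subgraphs. The recolorings are counted in vertices of these subgraphs, while the time is counted in edges. On dense graphs the update time in~\cite{SW} is therefore nearly linear in $n$, even if the static algorithm takes linear time.

Statically, $k$-colorable graphs can be colored with far fewer than $\Delta$ colors. Wigderson~\cite{Wig} colors $3$-colorable graphs with $O(\sqrt n)$ colors. Karger, Motwani and Sudan~\cite{KMS} use $\Delta^{1-2/k}$ or $n^{1-3/(k+1)}$ colors, up to logarithmic factors. The bound in terms of $n$ has since been improved by heavier methods, for $k=3$ to $O(n^{0.1537})$~\cite{DKYY}. We know of no dynamic counterpart of these results with polylogarithmic update time.

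\begin{question}\label{q1}
Can the guarantees of static approximate coloring be maintained in polylogarithmic update time?
\end{question}

Much more is known when about $\Delta$ colors are allowed. Against an oblivious adversary, $\Delta+1$ colors can be maintained in constant amortized time~\cite{BGKLS,HP}. Against an adaptive adversary the best bound for $\Delta+1$ colors is $\sqrt n\polylog n$, amortized in~\cite{AY} and worst-case in~\cite{GH}; both algorithms are randomized. Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite{BCHN} gave a deterministic algorithm with $(1+o(1))\Delta$ colors and $\polylog\Delta$ amortized time. Its analysis uses a global potential, and allows one update to start a long cascade.

For arboricity $\alpha$, Solomon and Wein~\cite{SW} maintain $O(\alpha\log^2 n)$ colors. Their deterministic version calls the algorithm of~\cite{BCHN} and is amortized. Henzinger, Neumann and Wiese~\cite{HNW} reach $O(\alpha\log n)$ colors using randomization and amortization. Blelloch et al.~\cite{Blelloch} obtain that many colors in $\alpha\polylog n$ worst-case time against an oblivious adversary. In the \emph{implicit} model, where colors are computed on request, $O(\alpha^2)$ colors are achievable deterministically~\cite{CNR} and $O(\alpha)$ with randomization~\cite{GG}. To our knowledge the next question was open, even in the implicit model.

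\begin{question}\label{q2}
Is there a deterministic algorithm with polylogarithmic worst-case update time that uses $\Delta\polylog n$ colors, or even $\alpha\polylog n$ colors?
\end{question}

\subsection{Our results}
The notation $\tO$ hides factors polylogarithmic in $n$, whose exponent may depend on $k$ and $\epsilon$. Our randomized algorithms are correct with high probability, meaning $1-n^{-c}$ for any fixed $c$, on update sequences of polynomial length.

\subsubsection{General graphs}
We answer Question~\ref{q1} for the guarantees of~\cite{KMS}, with an arbitrarily small loss in the exponent.

\begin{theorem}\label{thm:kms}
Fix an integer $k\ge2$ and $\epsilon>0$. For $k$-colorable dynamic graphs of arboricity $\alpha$, there are randomized algorithms that maintain
\begin{enumerate}
\item an $\tO(\alpha^{1-2/k+\epsilon})$-coloring in $\tO(1)$ worst-case time, against an adaptive adversary;
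\item an $\tO(n^{1-3/(k+1)+\epsilon})$-coloring in $\tO(1)$ expected amortized time, against an oblivious adversary.
\end{enumerate}
\end{theorem}

The theorem rests on a general reduction. It calls a static algorithm only on graphs of small degree, however dense the dynamic graph is.

\begin{theorem}\label{thm:red}
Let $\mathcal G$ be a graph class closed under subgraphs. Suppose a static algorithm colors any $N$-vertex graph of $\mathcal G$ with maximum degree at most $d$ using $c(d)$ colors in time $N\tau(d)$, with high probability. Given $\lambda\ge2$, let $d=\Theta(\lambda\log^2n)$ and $L=\lfloor\log_\lambda(9\alpha)\rfloor+1$. Then a dynamic graph in $\mathcal G$ of arboricity $\alpha$ can be colored with $(O(c(d)\log^2n))^L\log^2n$ colors in $\tO(\lambda+\tau(d))$ worst-case time, against an adaptive adversary.
\end{theorem}

\subsubsection{Uniformly sparse graphs}
Our main technical result answers Question~\ref{q2}.

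\begin{theorem}\label{thm:det}
There are deterministic algorithms with $\tO(1)$ worst-case update time that maintain an $O(\Delta\log n)$-coloring of a dynamic graph of maximum degree $\Delta$, and an $O(\alpha\log^2n)$-coloring of a dynamic graph of arboricity $\alpha$. Every update recolors $O(\log n)$ vertices.
\end{theorem}

The second color bound is that of~\cite{SW}. In the implicit model we save a logarithmic factor, and the number of colors becomes linear in $\Delta$.

\begin{theorem}\label{thm:imp}
There is a deterministic data structure for dynamic graphs of maximum degree $\Delta$ that handles an update, or a query for the color of a vertex, in $\tO(1)$ worst-case time. The answers given between two consecutive updates are consistent with one $O(\Delta)$-coloring of the current graph.
\end{theorem}

\noindent{\bf Remark.} The exponents of our polylogarithmic time bounds are large, and we have not tried to reduce them. We do not know how to remove the factor $\log n$ from the first color bound of Theorem~\ref{thm:det}.

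\subsection{Technical overview}

\subsubsection{Batches of updates}
We first reduce to a setting in which the graph changes only $O(\log n)$ times. Each change is a batch of updates and must be processed in time nearly linear in its size. Reductions of this kind are a standard route to worst-case bounds~\cite{NSW,JS,Kiss}. We combine one with the idea, from~\cite{Barba,SW}, of giving each time scale its own palette. With so few batches, every invariant may weaken slightly after each one.

\subsubsection{Overview of algorithm for general graphs}
As in~\cite{BCHN}, a color is a sequence of labels, and each label divides by $\lambda$ the degree of the graph of edges that are still monochromatic. Splitting a general graph in this way takes about $\lambda$ label values. We instead sample a subgraph of degree $\tO(\lambda)$ and color it with the static algorithm. Any proper coloring of the sample leaves few edges of the whole graph monochromatic. For $k$-colorable graphs this takes only $\tO(\lambda^{1-2/k})$ values. Vertices that receive many new edges are relabeled with values never used before, so no other vertex is harmed. These fresh values cost a polylogarithmic factor per level, which is the source of the $\epsilon$.

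\subsubsection{Overview of algorithm for uniformly sparse graphs}
For Theorem~\ref{thm:det} we cannot lose even a constant factor per level. Labels must be reused, and then a vertex that changes its label may overload its neighbors, which must move in turn. The analysis of~\cite{BCHN} charges such a cascade to all earlier updates. We may charge only the current batch.

We keep polylogarithmically many copies of the graph, each with its own labels, and bound only the \emph{total} number of monochromatic edges of a vertex over all copies. To repair a violation, we add the same amount modulo $\lambda$ to all labels of a set $S$ in one copy. Only edges leaving $S$ are affected. Suppose vertex $u$ has a weight $z_u$ that measures its overload. We put $u$ in $S$ with probability $e^{-\xi/z_u}$, where the parameter $\xi$ is shared by all vertices. An exact identity (Lemma~\ref{lem:cut}) shows that, after integrating over $\xi$, the weighted effect of the shift is a sum of gains, one for each overloaded vertex. The harm done to neighbors is already included in this sum. Hence a profitable shift always exists among the overloaded vertices, and it can be found deterministically.

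\section{From batches to worst-case update time}\label{sec:batch}
We assume that $n$ is large. Let $J=\lceil2\log_2n\rceil$ and $B=J+1$. A \emph{batch} is a set of edge insertions and deletions.

\begin{definition}
A \emph{batch colorer} with $C$ colors and \emph{overhead} $T$ starts from the empty graph and receives at most $B$ batches. It processes a batch of $m$ updates in time $O((m+1)T)$. Between batches, given $S\subseteq V$, it returns a $C$-coloring of $G[S]$ in time $O(|S|T)$.

A \emph{ranked colorer} meets a weaker requirement. Its batches have consecutive decreasing \emph{ranks} in $\{J,\dots,0\}$. A batch of rank $j$ has at most $3\cdot2^j$ updates, and queries that follow it have $|S|\le2^{j+1}$. Each of these operations may take time $O(2^jT)$.
\end{definition}

A randomized colorer uses fresh random bits in each operation. The operation must succeed with high probability whenever the earlier batches succeeded, whatever their random bits were.

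\begin{lemma}\label{lem:wc}
A ranked colorer with $C$ colors and overhead $T$ yields a dynamic $O(C\log n)$-coloring with $\tO(T)$ time and $O(\log n)$ recolorings in every update. The algorithm is deterministic if the colorer is, and otherwise it works against an adaptive adversary.
\end{lemma}

Sections~\ref{sec:part} to~\ref{sec:corr} prove this lemma.

\subsection{Partition of update sequence}\label{sec:part}
Let $G^s$ be the graph after $s$ updates, and call the processing of update $t$ \emph{step} $t$. For each rank $j$ and each positive multiple $s$ of $2^j$ there is a \emph{job} $(j,s)$. It runs during steps $s+1,\dots,s+2^j$ and builds a version $X(j,s)$ of the colorer that represents $G^s$.

Let $s'=2^{j+1}(\lfloor s/2^{j+1}\rfloor-1)$, so that $2\cdot2^j\le s-s'\le3\cdot2^j$. If $j=J$ or $s'\le0$, the job gives all edges of $G^s$ to a new colorer as one batch of rank $j$. Otherwise it starts from $X(j+1,s')$, which is ready by the end of step $s$, and applies the difference between $G^{s'}$ and $G^s$ as a batch of rank $j$. In both cases the batch has at most $3\cdot2^j$ updates.

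Several jobs start from the same version, so we make the memory of the colorer persistent~\cite{DSST}. We store it in a binary trie with path copying, where absent cells have a default value. This costs a factor $O(\log n)$ in time. We store the edge set of the graph in the same way, which gives a job access to $G^s$.

\subsection{Assigning the colors}
An update \emph{touches} its two endpoints. Let $S(J,s)=V$. For $j<J$, let $S(j,s)$ be the set of vertices touched in steps $s-2^j+1,\dots,s$. Job $(j,s)$ uses $X(j,s)$ to color $S(j,s)$ from a palette of $C$ colors indexed by $(j,\,s/2^j\bmod3)$. It then writes these colors one vertex at a time. It skips a vertex that has been touched after step $s$, and a vertex whose current color came from a job of higher rank.

At the start of step $t$, the two touched vertices get the two colors of a temporary palette indexed by $t\bmod3$. Temporary colors have rank $-1$. All palettes are disjoint. Initially all vertices have one color, which we attribute to a job $(J,0)$.

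\subsection{Correctness and time bound}\label{sec:corr}
\begin{claim}\label{cl:expire}
After step $s+3\cdot2^j$, no vertex holds a color written by job $(j,s)$. After step $t+1$, no vertex holds a temporary color written in step $t$.
\end{claim}
\begin{proof}
Let $j<J$ and $v\in S(j,s)$. If $v$ is touched after step $s$, it loses any color of this job and never receives one again. Otherwise, let $s^+\in\{s,s+2^j\}$ be divisible by $2^{j+1}$. Then $v\in S(j+1,s^+)$, and job $(j+1,s^+)$ reaches $v$ by step $s+3\cdot2^j$. From then on $v$ has a color of rank greater than $j$ until it is touched. For $j=J$, the next job of rank $J$ overwrites every untouched vertex. Temporary colors of step $t$ are overwritten by job $(0,t)$, unless step $t+1$ has already replaced them.
\end{proof}

By the claim, two vertices of the same color received it from the same job $(j,s)$. Neither has been touched since step $s$, and they are not adjacent in $G^s$. So they are not adjacent now. The number of colors is $3BC+6$.

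One job of each rank is running at any time. A job of rank $j$ spreads its $\tO(2^jT)$ work over the first half of its steps, and its at most $2^{j+1}$ writes over the second half; a job of rank $0$ does both in one step. Each step therefore takes time $\tO(T)$ and recolors $O(\log n)$ vertices. The input of a job is fixed before it draws any random bit, so its success probability is unaffected by an adaptive adversary. This proves Lemma~\ref{lem:wc}. \qed

\subsection{From bounded degree to bounded arboricity}
Following~\cite{BE,SW}, we split the vertices into layers that induce graphs of low degree.

\begin{lemma}\label{lem:arb}
Let $\mathcal G$ be closed under subgraphs. Suppose the graphs of $\mathcal G$ with maximum degree $9\alpha$ have a batch colorer with $C$ colors and overhead $T$. Then the graphs of $\mathcal G$ with arboricity $\alpha$ have a ranked colorer with $O(C\log n)$ colors and overhead $\tO(T)$. The reduction is deterministic.
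\end{lemma}
\begin{proof}
Each vertex either lies in a layer or is \emph{pending}. Initially all vertices lie in one layer. We run the batch colorer on the graph $G^\circ$ of edges whose endpoints lie in the same layer.

Consider a batch of rank $j$. We orient its inserted edges with out-degree at most $2\alpha$, by repeatedly removing a vertex of smallest degree among these edges. So every vertex always has total out-degree at most $2\alpha B$. Let $U_j$ consist of the pending vertices and the vertices with more than $\alpha/B$ edges inserted in this batch. We remove $U_j$ from the layers and compute $G[U_j]$ by scanning out-edges. The vertices of degree at most $8\alpha$ in $G[U_j]$ form a new layer. The others, at most $|U_j|/4$ of them, are now the pending vertices.

A layer never gains members, so $G^\circ$ has maximum degree at most $8\alpha+B\cdot\alpha/B=9\alpha$. Also $|U_j|\le6B2^j/\alpha+|U_{j+1}|/4$, which gives $|U_j|\le12B2^j/\alpha$ by induction. Hence the scan takes time $\tO(2^j)$, and $G^\circ$ changes in $\tO(2^j)$ edges.

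To answer a query, we give a vertex in a layer the pair consisting of its layer and its color in $G^\circ$. The pending vertices induce a known graph of size $\tO(2^j)$. We split it into $O(\log n)$ further layers by repeatedly removing all vertices of degree at most $8\alpha$, and color these layers in the same way with a new batch colorer.
\end{proof}

\section{Algorithms for general graphs}
In this section we prove Theorems~\ref{thm:red} and~\ref{thm:kms}. A labeling of the vertices has \emph{defect} $f$ if every vertex has at most $f$ neighbors with its own label.

\subsection{Applying the static algorithm to a sample}
The next lemma is a union bound over colorings, of the kind used for streaming algorithms in~\cite{ASY}.

\begin{lemma}\label{lem:defect}
Let $f>0$, and let $F\in\mathcal G$ have $N\le n$ vertices and maximum degree at most $\lambda Bf$. With high probability we can find a labeling of $F$ with defect $f$ and $O(c(d)\log n)$ values, where $d=\Theta(\lambda\log^2n)$, in time $\tO(|E(F)|+N\tau(d))$.
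\end{lemma}
\begin{proof}
Keep each edge with probability $p=\min\{1,A\ln n/f\}$, for a large constant $A$. With high probability the sample has maximum degree at most $d=2A\lambda B\ln n$. Color it with the static algorithm.

We claim that at most $Nf/4$ edges of $F$ are monochromatic. This is clear if $p=1$. Otherwise, a fixed partition with more monochromatic edges is proper on the sample with probability at most $e^{-pNf/4}=n^{-AN/4}$, and there are at most $n^N$ partitions.

It follows that at least $N/2$ vertices have at most $f$ monochromatic edges. They keep their colors as labels. We repeat on the graph induced by the other vertices, with new values. There are $O(\log n)$ rounds.
\end{proof}

\subsection{Processing a batch}
\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Lemmas~\ref{lem:wc} and~\ref{lem:arb}, it suffices to give a batch colorer for maximum degree $\Delta=9\alpha$ with $(O(c(d)\log^2n))^L$ colors and overhead $\tO(\lambda+\tau(d))$.

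Each vertex has labels $x_1(v),\dots,x_L(v)$, initially $0$. Let $G_0=G$, and let $G_i$ consist of the edges of $G_{i-1}$ whose endpoints agree on $x_i$. We store the adjacency lists of all these graphs. Put $f_i=\Delta/(B\lambda^i)$. The invariant is that after $b$ batches $G_i$ has maximum degree at most $bf_i$, for $1\le i\le L$. In particular $G_{i-1}$ has maximum degree at most $\lambda Bf_i$. Since $Bf_L<1$, the graph $G_L$ is empty, and the sequence of labels is a proper coloring.

In batch $b$, let $R_i$ be the set of vertices with more than $f_i$ inserted edges. Then $R_1\subseteq\dots\subseteq R_L$. For $i=1,\dots,L$ we apply Lemma~\ref{lem:defect} to $G_{i-1}[R_i]$ with $f=f_i$. For $v\in R_i$, the new label $x_i(v)$ is the pair consisting of $b$ and the label just computed.

These labels are not used outside $R_i$. Hence a vertex of $R_i$ has degree at most $f_i$ in $G_i$. A vertex outside $R_i$ has all its $G_i$-neighbors outside $R_i$, and none of these vertices changed any of its first $i$ labels. So it gains only inserted edges, at most $f_i$ of them. This proves the invariant.

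For a batch of size $m$ we have $|R_i|\le\min\{2m,2m/f_i\}$. Thus $O(\lambda Bm)$ edges of $G_{i-1}$ meet $R_i$, before or after the batch. Only these edges and the updated ones can enter or leave $G_i$. The time is $\tO(m(\lambda+\tau(d)))$, and each label takes $O(Bc(d)\log n)$ values.
\end{proof}

\subsection{Coloring $k$-colorable graphs}
We use the following implementation of the algorithm of~\cite{KMS}. It follows from standard tools; the proof is in Appendix~\ref{app:kms}.

\begin{lemma}\label{lem:static}
For fixed $k\ge2$, a $k$-colorable graph with $N\le n$ vertices and maximum degree at most $d$ can be colored with $O(d^{1-2/k}\log^2n)$ colors in time $N\poly(d,\log n)$, with high probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kms}]
For the first part, apply Theorem~\ref{thm:red} with Lemma~\ref{lem:static} and $\lambda=\log^{7/\epsilon}n$. Each level contributes a factor $O(\lambda^{1-2/k}\log^6n)\le\lambda^{1-2/k+\epsilon}$ to the number of colors. We have $\lambda^L\le9\alpha\lambda$ and $\tau(d)=\tO(1)$, as required.

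For the second part we make Wigderson's argument~\cite{Wig} dynamic by using random centers. We prove by induction on $k$ that $\tO(N^{1-3/(k+1)+\epsilon})$ colors suffice when at most $N$ vertices are non-isolated at any time. The case $k=2$ follows from the first part.

Let $k\ge3$ and $h=\lceil N^{k/(k+1)}\rceil$. Each vertex $w$ draws a uniform priority $\pi(w)\in[0,1]$. It is a \emph{center} if $\pi(w)\le A\ln n/h$, for a large constant $A$. A vertex adjacent to a center joins the \emph{cluster} of its neighbor of least priority. All other vertices are \emph{residual}. The adversary is oblivious, so with high probability the following holds at all times. There are $O((N/h)\log n)$ non-isolated centers, and every non-isolated vertex $u$ satisfies
\begin{equation}\label{eq:deg}
\deg(u)\le\frac{A\ln n}{\min_{w\in N(u)}\pi(w)}.
\end{equation}

Residual vertices thus have degree at most $h$. We color the graph they induce by the first part. Each cluster lies in a neighborhood, so it is $(k-1)$-colorable. We cut it into \emph{chunks} of size $h$, except for one smaller chunk. There are $\tO(N/h)$ chunks. Each is colored by its own instance of the algorithm for $k-1$, with its own palette; the instance of an emptied chunk is reused. The total number of colors is
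\[
\tO\big(h^{1-2/k+\epsilon}+(N/h)\,h^{1-3/k+\epsilon}\big)=\tO\big(N^{1-3/(k+1)+\epsilon}\big).
\]

An update of the edge $uw$ changes the cluster of $u$ only if $w$ is the neighbor of $u$ of least priority when the edge is present. We then move $u$, and at most one more vertex of its old cluster to refill its chunk. By~\eqref{eq:deg}, both have degree $O(\min\{n,\log n/\pi(w)\})$, and the expectation of this quantity is $O(\log^2n)$. The same holds with $u$ and $w$ exchanged. We scan the edges of the moved vertices and pass the changes to the instances, deletions first. So an update causes $O(\log^2n)$ updates to the instances in expectation. These updates do not depend on the random bits of the instances, and the induction applies.
\end{proof}

\section{Deterministic algorithm for uniformly sparse graphs}
In this section we prove Theorems~\ref{thm:det} and~\ref{thm:imp}. Both follow from the next statement.

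\begin{theorem}\label{thm:colorer}
Graphs of maximum degree $\Delta$ have a deterministic batch colorer with $O(\Delta)$ colors and overhead $\tO(1)$. The vertices of a query may be revealed one at a time, and each is colored on arrival in time $\tO(1)$.
\end{theorem}

\subsection{Proof overview}
A \emph{token} of a vertex $u$ is a pair $(u,q)$ with $q\in\{1,\dots,r\}$. The set $V\times\{q\}$ is a \emph{copy}. A \emph{token graph} is a simple graph on the tokens in which every edge lies inside one copy. The \emph{total degree} of $u$ is the sum of the degrees of its tokens. When the tokens have labels in $\mathbb Z_\lambda$, the \emph{load} $\ell(u)$ is the number of monochromatic edges at tokens of $u$.

Random labels would make the expected load a $1/\lambda$ fraction of the total degree. Section~\ref{sec:repair} shows how to restore a bound close to this, at a cost proportional to the total amount by which it is violated. Sections~\ref{sec:inv} to~\ref{sec:time} apply this level by level until the degrees are polylogarithmic. Section~\ref{sec:query} answers a query by choosing one token of each vertex.

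\subsection{Repairing one level}\label{sec:repair}
For a vertex set $S$ of a graph, let $\partial S$ be the set of edges with exactly one endpoint in $S$. The following identity is the heart of the algorithm. It was suggested by the positivity of matrices of the form $\big(\frac{f(z_a)+f(z_b)}{z_a+z_b}\big)$ studied by Kwong~\cite{Kwong}, though its proof is elementary.

\begin{lemma}\label{lem:cut}
Let a graph have real edge weights $w(ab)$ and vertex weights $z_a\ge0$. For $\xi>0$, let $S_\xi$ contain each vertex $a$ independently with probability $e^{-\xi/z_a}$, taken to be $0$ if $z_a=0$. Then
\[
\int_0^\infty\Ex|S_\xi|\,d\xi=\sum_az_a,
\qquad
\int_0^\infty\Ex\sum_{ab\in\partial S_\xi}(z_a+z_b)\,w(ab)\,d\xi=\sum_az_a^2\sum_{b\in N(a)}w(ab).
\]
\end{lemma}
\begin{proof}
The first identity holds because $\int_0^\infty e^{-\xi/z}d\xi=z$. For the second, an edge with $z_a=z_b=0$ contributes nothing to either side. For any other edge,
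\[
\int_0^\infty\Pr[ab\in\partial S_\xi]\,d\xi=z_a+z_b-\frac{2z_az_b}{z_a+z_b}=\frac{z_a^2+z_b^2}{z_a+z_b}.
\]
So this edge contributes $(z_a^2+z_b^2)w(ab)$ to both sides.
\end{proof}

We store a labeled token graph by its adjacency lists. We also keep the vertices of nonzero load in a balanced search tree ordered by load, whose nodes hold the subtree sums of $1$, $\ell$ and $\ell^2$. We write $y_+=\max\{y,0\}$.

\begin{lemma}[Repair]\label{lem:repair}
Consider a labeled token graph with $r\le n$ copies, token degrees at most $D$ and total degrees at most $\lambda Q$. Let $D,\sigma,\theta$ be positive integers, put $\rho=\sigma/D$, and assume that
\[
\theta\ge Q+\sigma,\qquad\rho^2\ge48r,\qquad\sum_u(\ell(u)-\theta)_+\le E.
\]
Then a deterministic algorithm makes every load at most $\theta+3\sigma B$. It performs at most $16rE/\sigma$ label changes and takes time $(E+1)\poly(\rho,\lambda,\log n)$.
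\end{lemma}

\begin{proof}
The algorithm keeps an integer threshold $\theta'$, initially $\theta$, which only increases. Let $y_u=\ell(u)-\theta'$, and define
\[
\phi(y)=\begin{cases}0&y\le0,\\ y^2/(2\sigma)&0\le y\le\sigma,\\ y-\sigma/2&y\ge\sigma,\end{cases}
\qquad\Phi=\sum_u\phi(y_u),\qquad Z=\sum_u\phi'(y_u).
\]
The search tree gives $\Phi$ and $Z$ in time $O(\log n)$. The initial potential $\Phi_0$ is at most $E$ and at most $nrD$. While $\Phi>\sigma/2$, we perform a \emph{raise} if $Z>\Phi/\sigma$, and a \emph{shift} otherwise. Both decrease $\Phi$. When we stop, $y_u\le\sigma$ for all $u$.

\paragraph{Raises.} A raise increases $\theta'$ by one. For integer $y$ we have $\phi(y)-\phi(y-1)\ge\phi'(y)/2$, so $\Phi$ drops by at least $Z/2>\Phi/(2\sigma)$. If there is any raise, their number is thus at most $1+2\sigma\ln(2\Phi_0/\sigma)$. This is at most $1+4E$. It is also at most $1+2\sigma B$, since $2\Phi_0/\sigma\le n^2$. Hence the final loads are at most $\theta+1+2\sigma B+\sigma\le\theta+3\sigma B$.

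\paragraph{Shifts.} Now suppose $Z\le\Phi/\sigma$. Call $u$ and its tokens \emph{active} if $y_u\ge D$, that is, if $\phi'(y_u)\ge1/\rho$. There are at most $\rho Z\le\Phi/D$ active vertices. Let $z_u=\phi'(y_u)$ if $u$ is active, and $z_u=0$ otherwise. A token has the weight $z$ of its vertex. Let $w(ab)=1-1/\lambda$ for a monochromatic edge, and $w(ab)=-1/\lambda$ for any other edge. For a set $S$ of active tokens, define
\[
\Gamma(S)=\sum_{ab\in\partial S}(z_a+z_b)\,w(ab)-\frac{\sigma}{8r}|S|.
\]

\begin{claim}\label{cl:shift}
If $S$ lies in one copy, then adding a suitable $g\in\mathbb Z_\lambda$ to all labels in $S$ decreases $\Phi$ by at least $\Gamma(S)+\sigma|S|/(16r)$.
\end{claim}
\begin{proof}
Let $\delta_u$ be the change in $\ell(u)$. Only edges of $\partial S$ can change status. For uniform $g$, each of them ends up monochromatic with probability $1/\lambda$. So some $g$ satisfies
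\[
\sum_uz_u\delta_u\le-\sum_{ab\in\partial S}(z_a+z_b)\,w(ab).
\]
We have $\sum_u|\delta_u|\le2D|S|$. Also $|\delta_u|\le D$, because $u$ has only one token in this copy. The function $\phi'$ is $(1/\sigma)$-Lipschitz, and $|\phi'(y_u)-z_u|\le D/\sigma$. Hence the change in $\Phi$ is at most
\[
\sum_u\phi'(y_u)\delta_u+\sum_u\frac{\delta_u^2}{2\sigma}\le\sum_uz_u\delta_u+\frac{3D^2}{\sigma}|S|\le-\Gamma(S)-\frac{\sigma}{8r}|S|+\frac{3D^2}{\sigma}|S|.
\]
Finally, $3D^2/\sigma\le\sigma/(16r)$ because $\rho^2\ge48r$.
\end{proof}

\begin{claim}\label{cl:find}
Let $\Lambda=\ln(8\rho^2)$. In time $\Phi\poly(\rho,\lambda,\log n)$ we can find a set $S$ of active tokens in one copy with $\Gamma(S)\ge\Phi/(8r\Lambda)$.
\end{claim}
\begin{proof}
An inactive vertex has $\phi(y_u)\le D\phi'(y_u)/2$. So inactive vertices contribute at most $DZ/2\le\Phi/2$ to $\Phi$. For an active vertex $u$, the weights $w$ of the edges at its tokens sum to at least $\ell(u)-Q\ge y_u+\sigma$, and $z_u^2(y_u+\sigma)\ge\phi(y_u)$. Therefore
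\[
\sum_az_a^2\sum_{b\in N(a)}w(ab)\ge\Phi/2.
\]
For a vector $p$ of probabilities on the active tokens, let $F(p)$ be the expectation of $\Gamma$ when tokens are included independently according to $p$. Let $p_a(\xi)=e^{-\xi/z_a}$. Lemma~\ref{lem:cut} gives
\[
\int_0^\infty F(p(\xi))\,d\xi\ge\frac\Phi2-\frac{\sigma}{8r}\,rZ\ge\frac{3\Phi}8.
\]
There are at most $r\Phi/D$ active tokens, and including one changes $\Gamma$ by at most $2D+\sigma/(8r)$. Thus
\begin{equation}\label{eq:lip}
|F(p)-F(p')|\le(2r+\rho/8)\,\Phi\,\|p-p'\|_\infty\le\rho^2\Phi\,\|p-p'\|_\infty.
\end{equation}
Since $F(0)=0$ and $p_a(\xi)\le e^{-\xi}$, the range $\xi>\Lambda$ contributes at most $\Phi/8$ to the integral. So some $\xi\in[0,\Lambda]$ has $F(p(\xi))\ge\Phi/(4\Lambda)$.

Each $p_a$ is $\rho$-Lipschitz in $\xi$. We try a grid of values of $\xi$ with spacing at most $1/(16\Lambda\rho^3)$, and compute the probabilities to within $1/(16\Lambda\rho^2)$. By~\eqref{eq:lip}, one of the resulting vectors has $F(p)\ge\Phi/(8\Lambda)$. The function $F$ is linear in each coordinate, so we can round the coordinates to $0$ or $1$ one at a time without decreasing it. This gives a set with $\Gamma\ge\Phi/(8\Lambda)$. As $\Gamma$ is additive over copies, its part in some copy is the required $S$. The computation reads only the active tokens and their at most $r\Phi$ edges.
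\end{proof}

A shift finds $S$ by Claim~\ref{cl:find}, tries all $g$, and applies the best one. By Claim~\ref{cl:shift}, $\Phi$ drops by at least $\sigma/(16r)$ per label change. So there are at most $16rE/\sigma$ label changes. Each shift also multiplies $\Phi$ by at most $1-1/(8r\Lambda)$. The values of $\Phi$ at the start of the shifts thus sum to at most $8r\Lambda E$, which proves the time bound.
\end{proof}

\subsection{Invariants}\label{sec:inv}
Set $\lambda=2^{11}B^6$ and $r=2^{14}B^{12}\lambda^2$. If $\Delta<rB$, greedy coloring at query time proves Theorem~\ref{thm:colorer}. Otherwise let $L\le B$ be the largest integer with $\Delta/\lambda^L\ge rB$. For $0\le i\le L$ define
\[
\Delta_i=\lambda^{L-i}\lceil\Delta/\lambda^L\rceil,\qquad D_i=4B^3\Delta_i,\qquad P_i=(1+i/B)\,r\Delta_i.
\]
Then $\Delta\le\Delta_0\le2\Delta$ and $rB\le\Delta_L\le\lambda rB$. For $i\ge1$ define the integers
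\[
Q_i=P_{i-1}/\lambda,\qquad\sigma_i=\frac{r\Delta_i}{4B^3},\qquad\theta_{i,b}=Q_i+\sigma_i+3\sigma_iBb.
\]

Every token $a$ has labels $x_1(a),\dots,x_L(a)\in\mathbb Z_\lambda$, initially $0$. A token may be declared \emph{dead at level $i$}, and this is permanent. Let $H_0$ be the token graph consisting of $r$ copies of $G$. For $i\ge1$, let $K_i$ consist of the edges of $H_{i-1}$ that are monochromatic under $x_i$. Let $H_i$ be $K_i$ without the edges at tokens dead at level $i$. We store all these graphs. After $b$ batches, the following hold for $1\le i\le L$.

\begin{invariant}\label{inv:load}
Every vertex has total degree at most $\theta_{i,b}$ in $K_i$.
\end{invariant}
\begin{invariant}\label{inv:token}
Every token that is not dead at level $i$ has degree at most $bD_i/B$ in $K_i$.
\end{invariant}

We have $\theta_{i,b}\le Q_i+4B^2\sigma_i=P_i$. So the invariants imply that $H_i$ has total degrees at most $P_i\le2r\Delta_i$ and token degrees at most $D_i$. These two bounds also hold for $H_0$.

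\subsection{Algorithm}
Suppose batch $b$ has $m$ updates. We apply them to $H_0$ and set $M_0=\emptyset$. Then we do the following for $i=1,\dots,L$.
\begin{enumerate}
\item Erase the labels $x_i$ of the tokens in $M_{i-1}$. Relabel these tokens one at a time, each with a label that is least frequent among its labeled neighbors in $H_{i-1}$.
\item Apply Lemma~\ref{lem:repair} to $H_{i-1}$ and $x_i$, with $D=D_{i-1}$, $Q=Q_i$, $\sigma=\sigma_i$ and $\theta=\theta_{i,b-1}$. Let $M_i$ be $M_{i-1}$ together with the tokens relabeled in this step.
\item Declare dead at level $i$ every token whose degree in $K_i$ exceeds $bD_i/B$. Update $H_i$.
\end{enumerate}

\subsection{Correctness}
Lemma~\ref{lem:repair} applies, because $\rho=\sigma_i/D_{i-1}=2^{10}B^6\lambda$ satisfies $\rho^2=64r$. So Step 2 restores Invariant~\ref{inv:load}, and Step 3 restores Invariant~\ref{inv:token}. We next check that few tokens die and that the violation to be repaired is small.

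\begin{lemma}\label{lem:dead}
Every vertex has at least $r/2$ tokens that are not dead at any level.
\end{lemma}
\begin{proof}
A token that dies at level $i$ has degree more than $D_i/B=4B^2\Delta_i$ in $K_i$, while its vertex has total degree at most $2r\Delta_i$. So a vertex loses at most $r/(2B^2)$ tokens per level and batch. There are at most $B$ levels and $B$ batches.
\end{proof}

\begin{lemma}\label{lem:excess}
In Step 2 we may take $E=E_i:=2(rm+D_i|M_{i-1}|)$.
\end{lemma}
\begin{proof}
Dead tokens stay dead, and a token outside $M_i$ keeps its labels $x_1,\dots,x_i$. By induction on $i$, every edge that the batch adds to $K_i$ or $H_i$ is therefore a copy of an inserted edge or meets $M_i$.

After Step 1, at most $D_{i-1}|M_{i-1}|/\lambda=D_i|M_{i-1}|$ monochromatic edges meet $M_{i-1}$. Every other monochromatic edge of $H_{i-1}$ is one of at most $rm$ copies of inserted edges, or belonged to $K_i$ before the batch. The old loads were at most $\theta_{i,b-1}$, and each new edge adds one to two loads.
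\end{proof}

\subsection{Update time bound}\label{sec:time}
\begin{lemma}\label{lem:time}
A batch of $m$ updates is processed in time $\tO(m+1)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:repair} and~\ref{lem:excess}, the number of label changes in Step 2 is at most
\begin{equation}\label{eq:moves}
\frac{16rE_i}{\sigma_i}=\frac{128B^3rm}{\Delta_i}+512B^6|M_{i-1}|.
\end{equation}
The factor $512B^6$ depends on neither $\lambda$ nor $r$, and this keeps the cost from compounding over the levels. Indeed, by the choice of $\lambda$,
\[
\Delta_i|M_i|\le128B^3rm+\frac{513B^6}{\lambda}\,\Delta_{i-1}|M_{i-1}|\le128B^3rm+\tfrac12\Delta_{i-1}|M_{i-1}|.
\]
Hence $\Delta_i|M_i|\le256B^3rm$ for all $i$. It follows that $E_i=\tO(m)$, and that Steps 1 and 2 make $\tO(m/\Delta_i)$ label changes by~\eqref{eq:moves}. Each change costs $\tO(D_{i-1})=\tO(\Delta_i)$. So both steps take time $\tO(m+1)$, and $K_i$ gains $\tO(m)$ edges.

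In Step 3, a token that newly dies has gained more than $D_i/B$ edges of $K_i$ in this batch, by Invariant~\ref{inv:token}. So there are $\tO(m/\Delta_i)$ such tokens, and we find them among the endpoints of new edges. Removing their edges takes time $\tO(m)$.

It remains to pass changes from one level to the next. An edge that enters or leaves $H_i$ either changed in $H_{i-1}$, or meets a token that was relabeled or died at level $i$. So each level adds only $\tO(m)$ to the number of changed edges, and there are at most $B$ levels.
\end{proof}

\subsection{Coloring from the tokens}\label{sec:query}
\begin{proof}[Proof of Theorem~\ref{thm:colorer}]
By Lemma~\ref{lem:time}, it remains to answer queries. A vertex has total degree at most $2r\Delta_L$ in $H_L$, so at most $r/4$ of its tokens have degree above $8\Delta_L$. By Lemma~\ref{lem:dead}, it has at least $r/4$ tokens that are not dead at any level and have degree at most $8\Delta_L$. The first $r/4$ of these are its \emph{candidates}.

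Each queried vertex chooses one candidate, by the method of conditional expectations~\cite{Rag}. For a candidate $a$, let $Y_a$ be the number of its neighbors in $H_L$ that are chosen. Let
\[
\Psi=\sum_a\Ex\big[2^{Y_a}\big],
\]
where the sum is over the candidates of all vertices, and every vertex not yet queried chooses uniformly and independently. The neighbors of $a$ belong to distinct vertices, so initially
\[
\Psi\le nr(1+4/r)^{8\Delta_L}\le n^2e^{32\Delta_L/r}.
\]
A queried vertex makes a choice that does not increase $\Psi$. Its choice affects $\tO(1)$ terms, each a product of $\tO(1)$ small rational numbers, so this takes time $\tO(1)$. At all times, the number of chosen neighbors of any candidate is at most $\log_2\Psi\le B+47\Delta_L/r\le48\Delta_L/r$.

A vertex that chooses the token $a$ in copy $q$ gets the color $(q,x_1(a),\dots,x_L(a),e)$. Here $e$ is the least positive integer not used as a last coordinate for a previously chosen neighbor of $a$ in $H_L$. If two adjacent vertices agree on all other coordinates, their chosen tokens are adjacent in $H_L$, so their last coordinates differ. The coloring is thus proper, and the number of colors is at most
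\[
r\lambda^L(48\Delta_L/r+1)\le49\Delta_0\le98\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:imp}]
Theorem~\ref{thm:colorer} and Lemma~\ref{lem:wc} give $O(\Delta\log n)$ colors. Applying Lemma~\ref{lem:arb} in between gives $O(\alpha\log^2n)$ colors.

For Theorem~\ref{thm:imp}, maintain the versions of Section~\ref{sec:part}, and compute $X(0,s)$ already at the end of step $s$. This takes time $\tO(1)$. Treat the vertices queried before the next update as a single query to $X(0,s)$, revealed one at a time, and remember the answers until that update.
\end{proof}

\appendix
\section{Static coloring of graphs of small degree}\label{app:kms}
\begin{proof}[Proof of Lemma~\ref{lem:static}]
We may assume $2\le d\le n$. It suffices to find an independent set of size $\Omega(N/(d^{1-2/k}\sqrt{\log d}))$ in time $N\poly(d,\log n)$, and to repeat on the remaining vertices.

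\paragraph{Computing vectors.} Let $\delta=1/(2k\log_2d)$. For a symmetric $N\times N$ matrix $X$, put
\[
f(X)=\sum_v|X_{vv}-1|+\sum_{uv\in E}\Big(X_{uv}+\frac1{k-1}\Big)_+.
\]
This function is convex. In each of its symmetric subgradients, every row has absolute sum at most $1+d/2\le d$. Mapping the color classes to the corners of a regular simplex gives a matrix $X^*\succeq0$ with trace $N$ and $f(X^*)=0$.

We use two facts about matrix multiplicative weights; see~\cite{AK}. Let $M_1,\dots,M_R$ be symmetric matrices of norm at most $d$, and let $\eta=\sqrt{\ln n/R}/d$. Let $X_t$ be $\exp(-\eta\sum_{s<t}M_s)$, scaled to have trace $N$. First,
\[
\sum_t\langle M_t,X_t-X^*\rangle=O(Nd\sqrt{R\log n}).
\]
Second, suppose the $M_s$ are supported on the edges and the diagonal. Then a random projection and a truncated Taylor series give, with high probability, vectors whose Gram matrix $\tilde X_t$ satisfies
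\[
|(\tilde X_t-X_t)_{uv}|\le\beta\big((X_t)_{uu}+(X_t)_{vv}+1\big)\quad\text{for all }u,v,
\]
in time $N\poly(d,R,1/\beta,\log n)$.

Take $M_t$ to be a subgradient of $f$ at $\tilde X_t$. Then
\[
f(\tilde X_t)\le\langle M_t,\tilde X_t-X^*\rangle\le\langle M_t,X_t-X^*\rangle+3\beta dN.
\]
With $\beta=\delta/(12d)$ and $R=O(d^2\delta^{-2}\log n)$, the average of the $\tilde X_t$ has $f\le\delta N/2$. It is the Gram matrix of the scaled concatenated vectors. At most $N/2$ terms of $f$ exceed $\delta$, and we delete one vertex from each such term. After normalizing, we have at least $N/2$ unit vectors $x_v$ with $\langle x_u,x_v\rangle\le-1/(k'-1)$ on every remaining edge, where $k<k'\le k+O(\delta)$.

\paragraph{Rounding.} We proceed as in~\cite{KMS}. Draw a standard Gaussian vector $g$, take the vertices with $\langle g,x_v\rangle\ge t$, and delete one endpoint of every edge among them. Let $\nu(t)$ be the upper tail of a standard Gaussian, and let $a^2=2(k'-1)/(k'-2)$. For an edge $uv$ we have $\|x_u+x_v\|\le2/a$. So both endpoints are taken with probability at most $\nu(at)\le e^{-(a^2-1)t^2/2}\nu(t)$. For $t^2=2(1-2/k')\ln d$ the last expression equals $\nu(t)/d$. The resulting independent set therefore has expected size at least
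\[
N\nu(t)/4=\Omega\Big(\frac{N}{d^{1-2/k'}\sqrt{\log d}}\Big)=\Omega\Big(\frac{N}{d^{1-2/k}\sqrt{\log d}}\Big).
\]
With high probability, the best of $\poly(d,\log n)$ trials reaches half of this value.
\end{proof}

\end{document}
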